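\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Fact}[Thm]{Fact}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\title{Isometric realizations of Whitney metrics as cross caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The first fundamental form of a cross cap in $\R^3$ is a Whitney metric. We settle the converse problem. Every real analytic Whitney metric germ is induced by a real analytic cross cap, and its analytic realizations are parametrized by a convergent power series in one variable. For $C^\infty$ metrics the answer depends on the invariant $\alpha_{20}$. A smooth realization always exists if $\alpha_{20}<0$, generically does not exist if $\alpha_{20}>0$, and can fail to exist if $\alpha_{20}=0$.
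\end{abstract}
\maketitle

\section{Introduction}

A map germ $f:(\R^2,0)\to\R^3$ is a \emph{cross cap} if it is right-left equivalent to $(u,uv,v^2)$. Its first fundamental form $df\cdot df$ degenerates only at the origin. Hasegawa, Honda, Naokawa, Saji, Umehara and Yamada \cite{HHNSUY} proposed \emph{Whitney metrics} (Definition~\ref{def:W}) as the intrinsic counterpart of cross caps. Their structure theorem \cite[Theorem 4.11]{HHNSUY} says that, in suitable coordinates, each Whitney metric agrees \emph{up to second order} with the first fundamental form of
\begin{equation}\label{eq:f0}
 f_0(u,v)=\Bigl(u,\ uv,\ \tfrac12(\alpha_{20}u^2+2\alpha_{11}uv+\alpha_{02}v^2)\Bigr)
 \qquad(\alpha_{02}>0).
\end{equation}
The numbers $\alpha_{20}$, $|\alpha_{11}|$ and $\alpha_{02}$ are invariants of the metric. We call the metric \emph{hyperbolic}, \emph{elliptic} or \emph{degenerate} according as $\alpha_{20}$ is negative, positive or zero.

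A map $f$ is a \emph{realization} of a metric $d\sigma^2$ if $df\cdot df=d\sigma^2$. Honda, Naokawa, Umehara and Yamada \cite{HNUY} improved the second order agreement to agreement of infinite order, by constructing all realizations as formal power series. They asked whether an actual realization exists, and expected that it does for real analytic metrics (see also \cite{HNUY2}). We prove the following.

\begin{Thm}\label{thm:main}
\begin{enumerate}
\item Every real analytic Whitney metric germ is the first fundamental form of a real analytic cross cap.
\item Fix $\alpha_{20},\alpha_{11}\in\R$ and $\alpha_{02}>0$. All $C^\infty$ Whitney metric germs with these invariants are first fundamental forms of $C^\infty$ cross caps if and only if $\alpha_{20}<0$.
\end{enumerate}
\end{Thm}

Assertion (1) corresponds to the Janet--Cartan theorem for regular surfaces, and to the theorems of Kossowski \cite{K} and of \cite{HNUY2} for frontals. Those results use the Cauchy--Kovalevskaya theorem, which does not apply here because every direction at a cross cap is characteristic. Enciso and Kamran \cite{EK} embed certain analytic metrics with an isolated singular point, but on a branched cover of a punctured neighborhood.

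Concerning (2), the preprint \cite{O} gives a smooth positive definite metric with no local isometric immersion into $\R^3$. That metric is Euclidean to infinite order at the point in question. The curvature of a Whitney metric vanishes to at most second order near the singular point (see \eqref{eq:LMN}), and we do not use that example.

After the preparations of Section~\ref{sec:pre}, we classify the analytic realizations in Section~\ref{sec:an}. This also shows that each analytic cross cap can be isometrically deformed into a normal cross cap, which answers the analytic case of a second question of \cite{HNUY}. Sections~\ref{sec:hyp}, \ref{sec:ell} and \ref{sec:deg} treat smooth hyperbolic, elliptic and degenerate metrics, and together prove (2). Two known results of microlocal analysis are stated in the appendix.

\section{Whitney metrics and their realizations}\label{sec:pre}

We write $O_n$ for a function whose $(n-1)$-jet vanishes at the origin. A smooth function or tensor is \emph{flat} if its coefficients are $O_n$ for all $n$. The disc of radius $\rho$ about the origin is denoted by $D(\rho)$.

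\begin{Def}[\cite{HHNSUY}]\label{def:W}
A smooth positive semi-definite germ $d\sigma^2=E\,du^2+2F\,du\,dv+G\,dv^2$ is a \emph{Whitney metric} if, in some coordinate system, $F=G=G_u=G_v=E_v-2F_u=0$ at the origin and the Hessian of $\delta:=EG-F^2$ is non-degenerate there.
\end{Def}

\begin{Fact}[{\cite[Theorem 4.11]{HHNSUY}}]\label{fact:west}
Each Whitney metric has a coordinate system in which $d\sigma^2=df_0\cdot df_0+O_3$, with $f_0$ as in \eqref{eq:f0}.
\end{Fact}

We say that such coordinates are of \emph{West type}, and use them unless otherwise stated. For an analytic metric they can be taken analytic, by replacing the coordinate change with its cubic Taylor polynomial. We set $\mu:=\alpha_{20}/\alpha_{02}$.

\begin{Fact}[\cite{HNUY}]\label{fact:formal}
For each Whitney metric $d\sigma^2$ there is a $C^\infty$ cross cap $f^*$ such that $d\sigma^2-df^*\cdot df^*$ is flat.
\end{Fact}

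For a symmetric tensor $h$ with coefficients $E,F,G$, put
\[
 \cS[h]:=F_u-\tfrac12E_v,\qquad \cR[h]:=F_{uv}-\tfrac12(E_{vv}+G_{uu}).
\]
Differentiation gives
\begin{equation}\label{eq:SR}
 \cS[df\cdot df]=f_{uu}\cdot f_v,\qquad
 \cR[df\cdot df]=f_{uu}\cdot f_{vv}-f_{uv}\cdot f_{uv}.
\end{equation}

\begin{Lemma}\label{lem:jet}
If $f$ is a $C^3$ realization of a Whitney metric, there is a unique isometry $T$ of $\R^3$ such that $T\circ f=f_0+O_3$. In particular, each smooth realization is a cross cap.
\end{Lemma}

\begin{proof}
We have $f_v(0)=0$. At the origin, the inner products among $f_u,f_{uv},f_{vv}$ are therefore $E$, $E_v/2$, $F_v$, $G_{uu}/2$, $G_{uv}/2$, $G_{vv}/2$. The inner products of $f_{uu}$ with these three vectors are $E_u/2$, $\cS_u$, $\cS_v$. These nine numbers are the same as for $f_0$, for which the three vectors form a basis. This gives $T$. The last assertion is Whitney's criterion.
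\end{proof}

The lemma clearly remains valid after a coordinate change of the form $\mathrm{id}+O_3$. For a map $f$, let $L,M,N$ be the determinants $\det(f_u,f_v,\,\cdot\,)$ evaluated on $f_{uu},f_{uv},f_{vv}$. At regular points the second fundamental form is $\delta^{-1/2}(L\,du^2+2M\,du\,dv+N\,dv^2)$. If $f=f_0+O_3$ and $K$ is the Gaussian curvature, then
\begin{equation}\label{eq:LMN}
\begin{gathered}
 (L,M,N)=\alpha_{02}(\mu u,-v,u)+O_2,\\
 K\delta^2=LN-M^2=\alpha_{02}^2(\mu u^2-v^2)+O_3 .
\end{gathered}
\end{equation}

Both non-existence proofs start from Baire's theorem, as in Lewy's example \cite{L}. Fix a Whitney metric $d\sigma^2$ on a closed disc, and let $\F$ be the Fr\'echet space of flat symmetric $2$-tensors on this disc. For $h\in\F$, the germ of $d\sigma^2+h$ is a Whitney metric with the same invariants.

\begin{Lemma}\label{lem:baire}
Let $k\ge4$. Suppose that the set of $h\in\F$ for which the germ of $d\sigma^2+h$ has a $C^{k+1}$ realization is not meager. Then there are $r_0,\eta_0,C_0>0$ and an integer $l\ge k$ with the following property:
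\begin{itemize}
\item[$(*)$] If $h$ is a $C^l$ symmetric tensor with compact support in $D(r_0)\setminus\{0\}$ and $\|h\|_{C^l}<\eta_0$, then $d\sigma^2+h$ has a realization $f=f_0+O_3$ on $D(r_0)$ with $\|f\|_{C^k}\le C_0$.
\end{itemize}
\end{Lemma}

\begin{proof}
For large $j$, let $\F_j$ consist of those $h$ for which there is a realization on $D(1/j)$ of $C^{k,1}$-norm at most $j$. These sets are closed by the Arzel\`a--Ascoli theorem, so one of them has non-empty interior. Tensors vanishing near the origin are dense in $\F$. Hence some interior point $h_0$ vanishes on a disc $D(r_0)\subset D(1/j)$. For suitable $l$ and $\eta_0$ we have $h_0+h\in\F_j$ whenever $h\in\F$ and $\|h\|_{C^l}<\eta_0$. With Lemma~\ref{lem:jet}, this proves $(*)$ for smooth $h$. The general case follows by mollifying $h$ and using the Arzel\`a--Ascoli theorem again.
\end{proof}

\section{Real analytic Whitney metrics}\label{sec:an}

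In West's normal form \cite{W}, a cross cap is written as $(X,XY+b(Y),Z)$, where $(X,Y)$ are coordinates and $b=O_3$. Following \cite{HNUY}, we call $b$ the \emph{characteristic function}, and call the cross cap \emph{normal} if $b=0$. We first express $b$ in terms of a single curve.

\begin{Lemma}\label{lem:char}
Let $f=(f_1,f_2,f_3)=f_0+O_3$ be real analytic. The singular set of $(f_1,f_2)$ is a curve $u=c(v)$ with $c=O_2$, and $t:=(f_2)_u/(f_1)_u=v+O_2$ is a parameter on it. There is a unique analytic $b=O_3$ such that
\begin{equation}\label{eq:char}
 f_1+b'(t)=0\quad\text{on this curve}.
\end{equation}
It is the only $b=O_3$ for which $f_2=f_1Y+b(Y)$ with some analytic $Y=v+O_2$.
\end{Lemma}

\begin{proof}
The Jacobian of $(f_1,f_2)$ is $u+O_2$, and $f_1=O_2$ along its zero set. This gives $c$ and $b$. If $f_2=f_1Y+b(Y)$, then $df_2=Y\,df_1+(f_1+b'(Y))\,dY$. So $t=Y$ on the curve and \eqref{eq:char} holds.

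Conversely, assume \eqref{eq:char} and extend $t$ as a function of $v$ alone. Put $m=f_1+b'(t)=u+O_2$ and $\psi=f_2-tf_1-b(t)=O_3$. The form $d\psi=df_2-t\,df_1-m\,dt$ vanishes at each point of the curve $m=0$. Thus $\psi=m^2\psi_1$ with $\psi_1(0)=0$. Write $b(t+s)=b(t)+sb'(t)+s^2b_2(t,s)$. For $Y=t+m\eta$, the required identity follows from $\eta+\eta^2b_2(t,m\eta)=\psi_1$. The implicit function theorem solves this with $\eta(0)=0$.
\end{proof}

\begin{Thm}\label{thm:an}
Let $d\sigma^2$ be a real analytic Whitney metric. For each convergent series $b=O_3$ there is a unique real analytic realization $f^{[b]}=f_0+O_3$ with characteristic function $b$. Up to an isometry of $\R^3$, each real analytic realization equals $f^{[b]}$ for exactly one $b$. The maps $f^{[sb]}$ $(0\le s\le1)$ are defined on a common neighborhood of the origin and depend analytically on $s$.
\end{Thm}

The proof combines Janet's differentiated form of the isometry equations with a Banach algebra version of the method of majorants. We first set up the spaces and solve a linear problem.

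Fix $\rho\in(0,1]$ with $5|\mu|\rho^2<1$. For $k=0,1$, let $\A_k$ be the space of series $\phi=\sum\phi_{ij}u^iv^j$ such that
\[
 \|\phi\|_k:=\sum|\phi_{ij}|\,(1+i+j)^k\rho^i\,\frac{i!\,j!}{(i+j)!}<\infty .
\]
These are Banach algebras, since $\binom{n+n'}{i+i'}\ge\binom ni\binom{n'}{i'}$. Their elements converge for $|u|/\rho+|v|\le1$. Let $\A_k(n)$ consist of the elements which are $O_n$, and let $\B_k(n)\subset\A_k(n)$ consist of those independent of $u$. Put
\[
 I\phi:=\int_0^u\phi\,du,\qquad T:=\partial_vI,\qquad \Theta:=u\partial_u+2v\partial_v .
\]
A monomial $\phi$ of degree $n$ satisfies
\[
 \|\phi_u\|_0\le\frac n\rho\|\phi\|_0,\qquad \|\phi_v\|_0\le n\|\phi\|_0,\qquad
 \|I\phi\|_0=\frac{\rho}{n+1}\|\phi\|_0,
\]
and $\Theta$ multiplies it by a number between $n$ and $2n$. Hence $\partial_u,\partial_v:\A_1\to\A_0$ and $I:\A_0\to\A_1$ are bounded, and $\Theta:\A_1(2)\to\A_0(2)$ is an isomorphism. With respect to $\|\cdot\|_0$ we have
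\begin{equation}\label{eq:norms}
 \|I\|\le\rho,\qquad\|T\|\le\rho,\qquad\|\partial_v\Theta^{-1}\|\le1,\qquad \|v\|_0=1 .
\end{equation}

Set $\mathcal U:=\A_1(3)\times\A_1(2)\times\A_1(2)$. For $p=(p_1,p_2,p_3)$, write $p^\flat:=p_2+\alpha_{11}p_3$ and $p^\sharp:=\alpha_{02}p_3$.

\begin{Lemma}\label{lem:lin}
The map sending $(p,q)\in\mathcal U\times\mathcal U$ to the following eight expressions is an isomorphism onto the product of the indicated spaces. In {\rm(e)--(h)} we set $u=0$.
\[
\begin{array}{lll}
 \mathrm{(a)}& q_u-p_v & \in\A_0(2)\times\A_0(1)\times\A_0(1),\\
 \mathrm{(b)}& 2(p_1+vp^\flat+\mu up^\sharp)&\in\A_1(3),\\
 \mathrm{(c)}& up^\flat_u+vp^\sharp_u+\mu q^\sharp&\in\A_0(2),\\
 \mathrm{(d)}& p^\sharp_u+\mu q^\sharp_v-2p^\flat_v&\in\A_0(1),\\
 \mathrm{(e)}& q_1+vp^\sharp+vq^\flat&\in\B_1(3),\\
 \mathrm{(f)}& 2vq^\sharp&\in\B_1(3),\\
 \mathrm{(g)}& 2(vp^\sharp_v+q^\flat)&\in\B_0(2),\\
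 \mathrm{(h)}& q_2&\in\B_1(2).
\end{array}
\]
\end{Lemma}

\begin{proof}
The map is bounded. Prescribe the eight values. Then (f) and (h) determine $q_2,q_3$ on $u=0$, and (g) determines $p^\sharp$ on $u=0$, all in $\B_1(2)$. Put $\omega:=p^\sharp_u\in\A_0(1)$, and write $\equiv$ for equality up to known terms. We have $p^\sharp\equiv I\omega$, and $q^\sharp\equiv IT\omega$ by (a). The equations (d) and $\mathrm{(c)}-v\,\mathrm{(d)}$ become
\[
 \omega+\mu T^2\omega-2p^\flat_v\equiv0,\qquad
 \Theta p^\flat+\mu(IT-vT^2)\omega\equiv0 .
\]
The second one expresses $p^\flat\in\A_1(2)$ in terms of $\omega$. The first then reads
\[
 \omega+\mu\bigl(T^2+2\partial_v\Theta^{-1}(IT-vT^2)\bigr)\omega\equiv0\quad\text{in }\A_0(1).
\]
By \eqref{eq:norms}, the operator added to the identity has norm at most $5|\mu|\rho^2<1$. So $\omega$, and with it $p_2$ and $p_3$, exists and is unique. Finally (b) determines $p_1$, (e) determines $q_1$ on $u=0$, and (a) determines $q\in\mathcal U$.
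\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:an}]
For small $\epsilon>0$ we look for $f$ in the form
\[
 f(\epsilon u,\epsilon v)=(\epsilon u+\epsilon^3\Phi_1,\ \epsilon^2\Phi_2,\ \epsilon^2\Phi_3).
\]
Put $\inner PQ:=\epsilon^2P_1Q_1+P_2Q_2+P_3Q_3$. Let $h^\epsilon$ be the tensor whose coefficients $E^\epsilon,F^\epsilon,G^\epsilon$ are $\epsilon^{-2}$ times the values of $E-1,F,G$ at $(\epsilon u,\epsilon v)$. They are analytic in $(\epsilon,u,v)$, including at $\epsilon=0$, and their quadratic parts do not depend on $\epsilon$. The map $f$ is a realization if and only if
\[
 \Delta:=2\,du\,d\Phi_1+\inner{d\Phi}{d\Phi}-h^\epsilon=0 .
\]

We take the curve of Lemma~\ref{lem:char} as an unknown initial curve. Thus the unknowns are $c(v)$ and
\[
 P:=\widetilde{\Phi_u},\quad Q:=\widetilde{\Phi_v},\qquad\text{where }\ \tilde\phi(u,v):=\phi(u+c(v),v).
\]
Put $D:=\partial_v-c'\partial_u$, $t:=P_2/(1+\epsilon^2P_1)$ and $b_\epsilon(t):=\epsilon^{-2}b(\epsilon t)$. Consider the following system, in which (e)--(i) are imposed only on $u=0$:
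\[
\begin{array}{llll}
 \mathrm{(a)}& Q_u=DP, &
 \mathrm{(b)}& 2P_1+\inner PP=\widetilde{E^\epsilon},\\[2pt]
 \mathrm{(c)}& \inner{P_u}Q=\widetilde{\cS[h^\epsilon]}, &
 \mathrm{(d)}& \inner{P_u}{DQ}-\inner{DP}{DP}=\widetilde{\cR[h^\epsilon]},\\[2pt]
 \mathrm{(e)}& Q_1+\inner PQ=\widetilde{F^\epsilon}, &
 \mathrm{(f)}& \inner QQ=\widetilde{G^\epsilon},\\[2pt]
 \mathrm{(g)}& 2\inner{DP}Q=\widetilde{G^\epsilon_u}, &
 \mathrm{(h)}& Q_2=\epsilon^2tQ_1,\\[2pt]
 \mathrm{(i)}& \multicolumn{3}{l}{c'(1+\epsilon^2P_1)+\epsilon^2Q_1+\partial_v\bigl(b_\epsilon'(t)\bigr)=0.}
\end{array}
\]
For $\epsilon=0$ it is solved by $c=0$ and
\[
 P^0=(0,v,\alpha_{20}u+\alpha_{11}v),\qquad Q^0=(0,u,\alpha_{11}u+\alpha_{02}v).
\]

Let $(P-P^0,Q-Q^0,c)$ range over the unit ball of $\mathcal U\times\mathcal U\times\B_1(2)$. The differences of the two sides of (a)--(h) lie in the spaces listed in Lemma~\ref{lem:lin}, and (i) takes values in $\B_0(1)$. Indeed, (b), (e), (f), (h) contain no derivatives of the unknowns, and the other equations contain only first derivatives. The terms below the listed orders are the same as for $(P^0,Q^0,0)$ with $\epsilon=0$, so they cancel. For small $\epsilon$, the series obtained by substituting into $h^\epsilon$ and $b_\epsilon$ converge normally in $\A_1$. So the system is given by an analytic map between Banach spaces, depending analytically on $\epsilon$.

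Linearize it at $\epsilon=0$ and $(P^0,Q^0,0)$. Equation (i) gives the isomorphism $c\mapsto c'$ of $\B_1(2)$ onto $\B_0(1)$. The derivative of (a)--(h) with respect to $(P,Q)$ is the map of Lemma~\ref{lem:lin}. The linearization is therefore block triangular and invertible. By the implicit function theorem, the system has a unique solution near $(P^0,Q^0,0)$ for each small $\epsilon$.

Fix such an $\epsilon>0$. By (a), $P$ and $Q$ come from an analytic map $\Phi$ with $\Phi(0)=0$, and the corresponding $f$ is $f_0+O_3$. Let $\Delta_{11},\Delta_{12},\Delta_{22}$ be the coefficients of $\Delta$. Equation (b) says $\Delta_{11}=0$. Since $\cS$ and $\cR$ annihilate $du\,d\Phi_1$, equations (c) and (d) say $\cS[\Delta]=\cR[\Delta]=0$, by \eqref{eq:SR}. Thus $\partial_u\Delta_{12}=0$, and (e) gives $\Delta_{12}=0$. Then $\partial_u^2\Delta_{22}=0$, and (f), (g) give $\Delta_{22}=0$. Hence $f$ is a realization. Equation (h) says that $u=c(v)$ is the rescaled singular set of $(f_1,f_2)$, and (i) is the derivative of the rescaled equation \eqref{eq:char} along it. So the characteristic function of $f$ is $b$.

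For uniqueness, let $f=f_0+O_3$ be any analytic realization with characteristic function $b$. Comparing the quadratic terms in $df\cdot df=d\sigma^2$ gives $f_1=u+O_4$. The data $(P,Q,c)$ of $f$ therefore solve the system and tend to $(P^0,Q^0,0)$ in our space as $\epsilon\to0$. So they coincide with the solution above. The classification now follows from Lemmas~\ref{lem:jet} and \ref{lem:char}.

Finally, $b_\epsilon$ is divisible by $\epsilon$. The system for $sb$ thus depends analytically on the two small parameters $\epsilon$ and $s\epsilon$, which gives the last assertion.
\end{proof}

Letting $s$ run from $1$ to $0$, we obtain:

\begin{Cor}
Every real analytic cross cap germ admits a real analytic isometric deformation into a normal cross cap.
\end{Cor}

\section{Hyperbolic Whitney metrics}\label{sec:hyp}

\begin{Thm}\label{thm:hyp}
Every $C^\infty$ Whitney metric germ with $\alpha_{20}<0$ has a $C^\infty$ realization.
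\end{Thm}

We correct the map $f^*=f_0+O_3$ of Fact~\ref{fact:formal} by a flat term. Objects belonging to $f^*$ carry an asterisk. Put
\[
 (x,y):=(\sqrt{-\mu}\,u,v)=(r\cos\theta,r\sin\theta),\qquad \tau:=\log r .
\]
A function on a punctured disc is \emph{polar smooth} if it is smooth in $(r,\theta)$ up to $r=0$.

\begin{Lemma}\label{lem:GC}
On a punctured disc there is a solution $II$ of the Gauss and Codazzi equations of $d\sigma^2$ such that $II-II^*$ extends to a flat tensor.
\end{Lemma}

\begin{proof}
\emph{The equations.} By Fact~\ref{fact:west} and \eqref{eq:LMN}, the functions $\delta/r^2$ and $-K\delta$ are polar smooth and positive. The functions $r\Gamma^k_{ij}$, where $\Gamma^k_{ij}$ are the Christoffel symbols, are also polar smooth. All of these differ from their starred counterparts by flat functions. The form $II^*$ is polar smooth, and at $r=0$ it is proportional to $\cos\theta\,(dx^2-dy^2)+2\sin\theta\,dx\,dy$. Its null directions therefore have polar smooth angles
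\[
 a_1^*,\,a_2^*=\theta/2\pm\pi/4+O(r)\pmod\pi .
\]

We use the Riemann invariants of Rozhdestvenskii and Poznyak (see \cite{HH}). Forms close to $II^*$ which satisfy the Gauss equation are parametrized by their null angles:
\[
 II=\pm2\sqrt{K\delta/\mu}\ \frac{\vartheta_1\vartheta_2}{\sin(a_2-a_1)},\qquad
 \vartheta_i=\cos a_i\,dy-\sin a_i\,dx .
\]
Let $X_i=\cos a_i\,\partial_x+\sin a_i\,\partial_y$. The Codazzi equations say
\[
 (\nabla_{X_1}II)(X_2,X_i)=(\nabla_{X_2}II)(X_1,X_i)\qquad(i=1,2).
\]
On expanding them, all derivatives of the angles cancel except $X_2a_1$ and $X_1a_2$. We obtain
\[
 rX_2a_1=\Psi_1,\qquad rX_1a_2=\Psi_2,
\]
where the $\Psi_i$ are linear in $r\Gamma^k_{ij}$ and $r\,d\log(-K\delta)$, with coefficients smooth in $(a_1,a_2)$. For the single-valued functions $\psi_i=a_i-a_i^*$ this is a system
\begin{equation}\label{eq:diag}
 Y_i(\psi)\psi_i=e_i+Z_i(\psi)\qquad(i=1,2).
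\end{equation}
Here $Y_1=\pm rX_2$, $Y_2=\pm rX_1$ and $Z_i(0)=0$. All derivatives of $e_i$ are $O(r^n)$ for every $n$. The coefficients of $Y_i$ and the functions $Z_i$ have bounded derivatives of all orders in $(\tau,\theta,\psi)$ for small $r$ and $\psi$.

Both sides of \eqref{eq:diag} change sign after one turn around the origin. For the $i$th equation put $\omega=\theta\pm\pi/2$, with the sign appearing in the angle of $Y_i$, and cut the disc along $\omega=0$. Choosing the sign of $Y_i$, we have
\[
 Y_i=\sin(\omega/2)\,\partial_\tau+\cos(\omega/2)\,\partial_\omega+O(r+|\psi|)\qquad(0\le\omega\le2\pi).
\]
So $Y_i$ points away from the cut on both sides. Put $t:=\tau+\frac12|\cos\theta|$. The function $\sin(\omega/2)+\frac12|\cos(\omega/2)|\cos\omega$ is positive on $[0,2\pi]$. Hence $t$ increases at a rate at least $c>0$ along both fields, provided $r$ and $|\psi|$ are small.

\emph{The solution.} Work on $\{t\le t_0\}$, with $t_0$ very negative, and put $|\phi|_n:=\sup e^{-n(t-t_0)}|\phi|$. If $\phi$ vanishes near the origin, integration along $Y_i$ gives
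\begin{equation}\label{eq:transport}
 |\phi|_n\le\bigl|\phi|_{\text{cut}}\bigr|_n+(cn)^{-1}|Y_i\phi|_n .
\end{equation}
First multiply $e$ by a translate of a fixed cutoff function of $\tau$, so that it vanishes near the origin. The estimates below do not depend on the translate. Starting from $\psi=0$, iterate the map $\psi\mapsto\hat\psi$ defined by
\[
 Y_i(\psi)\hat\psi_i=e_i+Z_i(\psi),\qquad\hat\psi_i=0\ \text{ on the $i$th cut and near the origin}.
\]
The function $\hat\psi_i$ is smooth across the cut, because it solves the same non-characteristic Cauchy problem on both sides. On the cut, the equation expresses the derivatives of $\hat\psi_i$ of order $j$ through derivatives of $\psi$ and $e$ of order less than $j$.

Let $\partial$ denote differentiation in $(\tau,\theta)$. As long as $\psi$ and $\partial\psi$ are small, \eqref{eq:transport} gives
\begin{align*}
 |\hat\psi|_n&\le Cn^{-1}(|\psi|_n+|e|_n),\\
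 |\partial\hat\psi|_n&\le C(|\psi|_n+|e|_n)+Cn^{-1}(|\partial\hat\psi|_n+|\partial\psi|_n+|\partial e|_n),
\end{align*}
with $C\ge1$ independent of $n$ and $t_0$. For a large fixed $n$, the norm $\|\psi\|=8C|\psi|_n+|\partial\psi|_n$ thus satisfies $\|\hat\psi\|\le\frac12\|\psi\|+C'\|e\|$. Since $\|e\|\to0$ as $t_0\to-\infty$, we can fix $t_0$ so that all iterates and their first derivatives stay small.

Let $j\ge2$. After $j$ differentiations, the equation is linear in the derivatives of order $j$, and these have bounded coefficients. By induction on $j$, for all sufficiently large $n$,
\[
 |\partial^j\hat\psi|_n\le C_jn^{-1}(|\partial^j\hat\psi|_n+|\partial^j\psi|_n)+C_{j,n}.
\]
Hence every norm $|\partial^j\psi|_n$ is bounded along the iteration. Applying \eqref{eq:transport} to the difference of consecutive iterates shows that the iteration contracts in $|\cdot|_n$ for large $n$. Its limit solves the truncated system. Removing the cutoff by the Arzel\`a--Ascoli theorem, we obtain a solution of \eqref{eq:diag} with all $|\partial^j\psi|_n$ finite. Such a $\psi$ is flat.
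\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Use the orthonormal coframe $\omega^1=(E\,du+F\,dv)/\sqrt E$, $\omega^2=\sqrt{\delta/E}\,dv$. The pair $(d\sigma^2,II)$ defines an $\mathfrak{so}(3)$-valued connection form $\Omega$ with $d\Omega+\Omega\wedge\Omega=0$. The orthonormal frame $U^*$ of $f^*$ is polar smooth and satisfies $dU^*=U^*\Omega^*$.

The form $\Xi=U^*(\Omega-\Omega^*)(U^*)^{-1}$ is a gauge transform of $\Omega$, and it extends smoothly with flat coefficients. So $d\Xi+\Xi\wedge\Xi=0$ on the whole disc. There is a smooth $\mathrm{SO}(3)$-valued $W$ with $dW=W\Xi$ and $W(0)=\mathrm{id}$, and $W-\mathrm{id}$ is flat. The frame $U=WU^*$ satisfies $dU=U\Omega$. Hence $U\,{}^t(\omega^1,\omega^2,0)$ is closed. It differs from $df^*$ by a flat form, so it is the differential of a smooth map on the disc. This map is a realization.
\end{proof}

\section{Elliptic Whitney metrics}\label{sec:ell}

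\begin{Thm}\label{thm:ell}
Let $d\sigma^2$ be any $C^\infty$ Whitney metric with $\alpha_{20}>0$. There is an integer $k$, depending only on $f_0$, such that for all $h$ outside a meager subset of $\F$ the germ of $d\sigma^2+h$ has no $C^{k+1}$ realization.
\end{Thm}

As in Cohn-Vossen's work on rigidity, we compare two maps through the identity
\begin{equation}\label{eq:CV}
 df\cdot df-d\tilde f\cdot d\tilde f=2\,dm\cdot d\phi\qquad
 \bigl(m=(f+\tilde f)/2,\ \ \phi=f-\tilde f\,\bigr).
\end{equation}
We need three lemmas on this linear equation for $\phi$. Write $\phi=(\phi_1,\phi')\in\R\times\R^2$. In the coordinates $p=v+\sqrt\mu\,u$, $q=v-\sqrt\mu\,u$ we have
\begin{equation}\label{eq:pq}
 u\partial_u^2+2v\partial_u\partial_v+\mu u\partial_v^2=2\sqrt\mu\,(p\partial_p^2-q\partial_q^2),\qquad
 \partial_u=\sqrt\mu\,(\partial_p-\partial_q).
\end{equation}
The first lemma is a form of the radial point estimates introduced by Melrose \cite{M}.

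\begin{Lemma}\label{lem:cpt}
There are integers $s\ge6$, $k\ge s+3$ and a number $\rho_0>2$, depending only on $f_0$, with the following property. Suppose that, on $D(\rho_0)$, $m_j\to f_0$ in $C^k$, $\phi_j$ is bounded in $H^s$, and $h_j:=2\,dm_j\cdot d\phi_j$ is bounded in $H^{s+2}$. Then a subsequence of $\phi_j$ converges in $H^s(D(1))$.
\end{Lemma}

\begin{proof}
Let $h=2\,dm\cdot d\phi$. For $a,b,c\in\{u,v\}$ we have
\begin{gather*}
 m_a\cdot\phi_{bc}+m_{bc}\cdot\phi_a=\tfrac12(\partial_bh_{ac}+\partial_ch_{ab}-\partial_ah_{bc}),\\
 m_{vv}\cdot\phi_{uu}-2m_{uv}\cdot\phi_{uv}+m_{uu}\cdot\phi_{vv}=\cR[h].
\end{gather*}
Apply the identity
\[
 \det(m_u,m_v,y)\,x=(x\cdot m_u)\,m_v\times y+(x\cdot m_v)\,y\times m_u+(x\cdot y)\,m_u\times m_v
\]
to $(x,y)=(\phi_{uu},m_{vv})$, $(\phi_{uv},-2m_{uv})$, $(\phi_{vv},m_{uu})$, and add. The left-hand side is $P_m\phi$, where $P_m=N\partial_u^2-2M\partial_u\partial_v+L\partial_v^2$ is formed from $m$. The right-hand side is a combination of first derivatives of $\phi$ and of derivatives of $h$ of order at most two.

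For $m=f_0$, the second derivatives of $m$ are constant, and they and $m_v$ have first component zero. Also, the first component of $m_u$ is $1$. So the last two components of the terms in $\phi$ have the form $\mathcal C\phi'$, where $\mathcal C$ is a first order matrix operator with constant coefficients. Put $P_j:=P_{m_j}$ and $P:=P_{f_0}$. After passing to a subsequence, $\phi_j\to\phi$ weakly in $H^s$, and $(P_j-\mathcal C)\phi_j'$ converges in $H^{s-1}$, necessarily to $(P-\mathcal C)\phi'$.

Subtract from $\phi_j'$ a mollification of $\phi'$, and call the difference $\psi_j$. If the mollification parameter tends to zero slowly enough, Friedrichs' lemma gives
\[
 \psi_j\to0\ \text{ weakly in }H^s_{\rm loc},\qquad (P_j-\mathcal C)\psi_j\to0\ \text{ in }H^{s-1}_{\rm loc}.
\]
Let $\nu$ be the measure of Fact~\ref{fact:defect} for this sequence.

Let $A$ be a scalar self-adjoint pseudo-differential operator of order $2s-1$, with compactly supported kernel and principal symbol $a$. Then
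\[
 2i\operatorname{Im}\inner{P_j\psi_j}{A\psi_j}_{L^2}
 =\bigl\langle\bigl([A,P_j]+(P_j-P_j^*)A\bigr)\psi_j,\psi_j\bigr\rangle_{L^2}.
\]
The operator on the right has order $2s$. If $k$ is large in terms of $s$, it converges in norm from $H^s$ to $H^{-s}$ to the corresponding operator for $P$. On the left we may replace $P_j$ by $\mathcal C$ in the limit. Both $\mathcal C$ and $P-P^*$ have constant coefficients. By \eqref{eq:LMN} and \eqref{eq:pq}, it follows that
\begin{equation}\label{eq:defect}
 \Bigl|\int\{p\xi^2-q\eta^2,a\}\,d\nu\Bigr|\le C_1\int|a|\,d\nu ,
\end{equation}
where $(\xi,\eta)$ is dual to $(p,q)$, the integrals are over $\xi^2+\eta^2=1$, and $C_1$ depends only on $f_0$. Fix $s\ge6$ with $2s-1>\sqrt5\,C_1$.

Take $a=\xi^{2s-1}\chi(p,q,\tau)$, where $\tau=\eta/\xi$ and $\chi\ge0$ is supported in $|\tau|\le2$. The Poisson bracket in \eqref{eq:defect} is $\xi^{2s}(W\chi-(2s-1)\chi)$, with
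\[
 W=2p\,\partial_p-2q\tau\,\partial_q+\tau(1+\tau)\,\partial_\tau .
\]
Since $|a|\le\sqrt5\,\xi^{2s}\chi$, we obtain
\begin{equation}\label{eq:W}
 (2s-1-\sqrt5\,C_1)\int\xi^{2s}\chi\,d\nu\le\int\xi^{2s}\,W\chi\,d\nu .
\end{equation}
The function $\Lambda=p^2+q^2e^{4\tau}$ satisfies $W\Lambda=4p^2+4\tau^2q^2e^{4\tau}\ge0$. Let $\Lambda_0$ bound $\Lambda$ over $D(2)$ for $|\tau|\le1$. Take $\rho_0$ so large that $\{\Lambda\le2\Lambda_0,\ |\tau|\le2\}$ lies over $D(\rho_0/2)$. Let $\zeta$ be smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<\epsilon<1/2$ put
\[
 \chi=\zeta(\Lambda/\Lambda_0)\,\zeta(\tau)\,\zeta\bigl(-(1+\tau)/\epsilon\bigr).
\]
The derivatives of the first two factors along $W$ are non-positive. That of the third is bounded uniformly in $\epsilon$ and tends to zero pointwise as $\epsilon\to0$. So \eqref{eq:W} shows that $\nu$ vanishes on $\{|\eta|\le|\xi|\}$ over $D(2)$.

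Exchanging $p$ and $q$, we see that $\nu$ vanishes over $D(2)$ altogether. Hence $\phi_j'$ converges in $H^s(D(1))$. The $du^2$ and $du\,dv$ components of $2\,dm_j\cdot d\phi_j=h_j$ now show that the gradient of the first component of $\phi_j$ converges in $H^{s-1}(D(1))$.
\end{proof}

From now on $\|\cdot\|$ is the norm of $H^s(D(1))$. For $R>0$ put
\[
 \phi^R:=\bigl(R^{-3}\phi_1(R\,\cdot),R^{-2}\phi'(R\,\cdot)\bigr),\qquad
 m_{(R)}:=\bigl(R^{-1}m_1(R\,\cdot),R^{-2}m'(R\,\cdot)\bigr).
\]
The second scaling fixes $f_0$. If $2\,dm\cdot d\phi=h$, then the coefficients of $2\,dm_{(R)}\cdot d\phi^R$ are $R^{-2}h_{ab}(R\,\cdot)$. For $\gamma>0$, let $\X_\gamma$ be the space of $\phi\in H^s_{\rm loc}(\R^2)$ such that $df_0\cdot d\phi=0$ and $\|\phi^R\|=O(R^\gamma)$ as $R\to\infty$. The dimension count in the next proof follows an idea of Colding and Minicozzi \cite{CM}.

\begin{Lemma}\label{lem:fin}
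The space $\X_\gamma$ is finite dimensional, and $\|\cdot\|$ is a norm on it. For all but countably many $\gamma$, no non-zero $\phi\in\X_\gamma$ satisfies $\sup_{i\in\boldsymbol Z}2^{-i\gamma}\|\phi^{2^i}\|<\infty$.
\end{Lemma}

\begin{proof}
Give the solutions of $df_0\cdot d\phi=0$ on $D(\rho_0)$ the norm $\|\phi^{\rho_0}\|$. By Lemma~\ref{lem:cpt}, their restriction to $D(1)$ is a compact operator. Let $C_2$ be its norm. Choose $\epsilon>0$ with $\epsilon C_2<\rho_0^{-2\gamma}$, and $n\ge1$ such that at most $n$ singular values exceed $\epsilon$.

Suppose that $\X_\gamma$ contains $2n$ independent elements. Let $g_j$ be their Gram determinant for the form $\phi\mapsto\|\phi^{\rho_0^j}\|^2$. Then $g_j>0$ for large $j$, and $g_j\le(\epsilon C_2)^{2n}g_{j+1}$. This contradicts $g_j=O(\rho_0^{4n\gamma j})$. So $\X_\gamma$ is finite dimensional.

Consequently $\|\phi^R\|$ is a norm on $\X_\gamma$ for large $R$. As $\phi\mapsto\phi^R$ is bijective on $\X_\gamma$, the same holds for $R=1$. The last assertion holds whenever $\phi\mapsto\phi^2$ has no eigenvalue of modulus $2^\gamma$ on any of $\X_1,\X_2,\dots$.
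\end{proof}

\begin{Lemma}\label{lem:obs}
For each $d$ there is a $d$-dimensional space $V\subset C_c^\infty(\R^2\setminus\{0\})$ with the following property. If $H\in V$, and $df_0\cdot d\phi=H\,du\,dv$ has a solution $\phi\in H^s_{\rm loc}(\R^2)$ with $\|\phi^R\|$ of polynomial growth, then $H=0$.
\end{Lemma}

\begin{proof}
Let $\phi$ be such a solution for some $H\in C_c^\infty$, and put $A=(f_0)_u\cdot\phi$, $B=(f_0)_v\cdot\phi$. Since $(f_0)_{uu}=\mu(f_0)_{vv}$ and $(f_0)_v=u(f_0)_{uv}+v(f_0)_{vv}$, we have
\[
 A_u=\mu B_v,\qquad 2B=u(A_v+B_u-H)+2vB_v .
\]
So $A=\mu w_v$ and $B=w_u$ for a function $w$ whose $H^s$-norms on discs grow polynomially. By \eqref{eq:pq},
\[
 2\sqrt\mu\,\mathcal Lw=uH,\qquad \mathcal L:=p\partial_p^2-\partial_p-q\partial_q^2+\partial_q .
\]

For a complex-valued $\chi\in C_c^\infty(0,\infty)$, put $g=\xi\eta\,\chi(1/\xi+1/\eta)$ for $\xi,\eta>0$, and $g=0$ elsewhere. The support of $g$ stays away from the axes. Hence $g$ is smooth, and all its derivatives are $O(1+\xi^2+\eta^2)$. It satisfies
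\[
 -\xi^2g_\xi+\xi g+\eta^2g_\eta-\eta g=0 .
\]
This means that the distribution $T_\chi=\int e^{i(p\xi+q\eta)}g\,d\xi\,d\eta$ is annihilated by the transpose of $\mathcal L$. The product of $T_\chi$ with any polynomial lies in $H^{-4}$. Since $s\ge6$, we may integrate by parts, and obtain $T_\chi(uH)=0$.

Suppose that the functional $H\mapsto T_\chi(uH)$ vanishes on $C_c^\infty(\R^2\setminus\{0\})$. Then $uT_\chi$ is supported at the origin, so $g_\xi-g_\eta$ is a polynomial. It vanishes on an open set, hence everywhere. Every line $\xi+\eta=\text{const}$ leaves the support of $g$, so $g=0$. These functionals, and hence their real parts, therefore span an infinite dimensional space. Choose $d$ independent real parts, and let $V$ be spanned by functions dual to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ell}]
Take $k$ from Lemma~\ref{lem:cpt}, and suppose that $(*)$ of Lemma~\ref{lem:baire} holds. Fix a non-exceptional $\gamma>l$ in Lemma~\ref{lem:fin}. Let $n=\dim\X_\gamma$, and let $\Pi$ be the orthogonal projection of $H^s(D(1))$ onto $\X_\gamma$. Take $V$ from Lemma~\ref{lem:obs} with $d>\gamma n$, and give it a norm $|\cdot|$. Below, $r$ and $R$ range over the numbers $2^{-i}r_0$ $(i\ge0)$, and $r\to0$.

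For small $r$ and each $H$ in the unit ball of $V$, property $(*)$ gives a realization $f_H$ of
\[
 d\sigma^2+2r^\gamma H(\cdot/r)\,du\,dv .
\]
The vectors $\Pi\bigl((f_H-f_0)^r\bigr)$ lie in a fixed bounded set, which can be covered by $O(r^{-\gamma n})$ sets of diameter $r^\gamma$. The unit ball of $V$ contains at least $cr^{-d}$ points at mutual distance at least $r$. Hence for small $r$ there are $H,\tilde H$ such that $\phi=f_H-f_{\tilde H}$ satisfies
\begin{equation}\label{eq:pair}
 |H-\tilde H|\ge r,\qquad\|\Pi(\phi^r)\|\le r^\gamma .
\end{equation}
Put
\[
 \Gamma:=\max\Bigl\{r^{-2}|H-\tilde H|,\ \max_{r\le R\le r_0}R^{-\gamma}\|\phi^R\|\Bigr\}\ge r^{-1}.
\]
If the second entry equals $\Gamma$, let $R$ be a scale attaining it. Otherwise let $R=r$. Since $\|\phi^R\|$ is uniformly bounded and $\Gamma\to\infty$, we have $R\to0$.

Set $\psi_r=\phi^R/(\Gamma R^\gamma)$ and $H_r=(H-\tilde H)/(r^2\Gamma)$, so that $|H_r|\le1$. By \eqref{eq:CV}, with $m=(f_H+f_{\tilde H})/2$,
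\begin{gather*}
 dm_{(R)}\cdot d\psi_r=(r/R)^{\gamma+2}H_r(R\,\cdot/r)\,du\,dv,\\
 \|\psi_r^{2^i}\|\le2^{i\gamma}\qquad(r\le2^iR\le r_0).
\end{gather*}
Here $m_{(R)}\to f_0$ in $C^k_{\rm loc}$, and the right-hand side of the equation is $O((r/R)^{\gamma-s})$ in $C^{s+2}$. By Lemma~\ref{lem:cpt}, along a subsequence $\psi_r\to\psi$ weakly in $H^s_{\rm loc}(\R^2)$ and strongly in $H^s(D(1))$. We may also assume that $H_r\to H_0\in V$, and that $R/r$ either tends to infinity or is constant.

If $R/r\to\infty$, then $\psi\in\X_\gamma$, $\|\psi\|=1$, and $\|\psi^{2^i}\|\le2^{i\gamma}$ for all integers $i$. This contradicts Lemma~\ref{lem:fin}.

If $R/r=\lambda$ is constant, then $df_0\cdot d\psi^{1/\lambda}=\lambda^{-\gamma}H_0\,du\,dv$. Lemma~\ref{lem:obs} gives $H_0=0$, and so $\psi\in\X_\gamma$. Since $|H_r|\to0$, the second entry eventually attains $\Gamma$, and $\|\psi\|=1$. But \eqref{eq:pair} and $\Gamma\to\infty$ give $\Pi(\psi^{1/\lambda})=0$, and hence $\psi=0$. This is again a contradiction.
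\end{proof}

\section{Degenerate Whitney metrics}\label{sec:deg}

Let $\alpha_{20}=0$, write $a=\alpha_{02}$, and put
\[
 d\sigma_0^2=du^2+B_0^2\,dv^2,\qquad B_0=\sqrt{u^2+(\alpha_{11}u+av)^2}.
\]
Substituting $u+\frac12(1+\alpha_{11}^2)uv^2+\frac13\alpha_{11}av^3$ for $u$ turns this into $df_0\cdot df_0+O_3$. So $d\sigma_0^2$ is a Whitney metric with invariants $(0,\alpha_{11},a)$, and Lemmas~\ref{lem:jet} and \ref{lem:baire} apply in the coordinates $(u,v)$.

\begin{Thm}\label{thm:deg}
For all $h$ outside a meager subset of $\F$, the germ of $d\sigma_0^2+h$ has no $C^{21}$ realization.
\end{Thm}

Degenerate quadratic cross caps have isometric deformations through ruled surfaces \cite{HHNUY}. We show that every realization of $d\sigma_0^2$ is ruled, and then shorten some of the rulings. This comparison of lengths is in the spirit of the examples of Pogorelov and of Nadirashvili and Yuan \cite{NY}.

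Suppose that $(*)$ holds for $d\sigma_0^2$ with $k=20$. We choose small positive numbers $u_0$, $\epsilon_1$, $d$, $v_0$, $\epsilon_2$, in this order. Let $\phi(t)=0$ for $t\le0$, and let $\phi$ be smooth with $\phi''(t)=\epsilon_1e^{-1/t}$ for $t>0$. Let $\chi_1$ be a cutoff function equal to $1$ within distance $u_0/4$ of $(\pm u_0,0)$, and supported within distance $u_0/2$ of these points. Let $\chi_2\ge0$ be a cutoff function with compact support in $\{|u|<v<2v_0\}$ and $\chi_2(0,v_0)=1$. Put
\[
 A=1-\epsilon_2\chi_2\,\max(v-v_0,0)^{l+1},\qquad B=B_0-\chi_1\,\phi(|u|-u_0).
\]
By $(*)$, the metric $A^2du^2+B^2dv^2$ has a realization $f=f_0+O_3$ with $\|f\|_{C^{20}}\le C_0$. The constants below depend on $f$ only through $C_0$, and do not depend on $d$, $v_0$ or $\epsilon_2$. Where $A=1$, the Gauss equation and one of the Codazzi equations read
\begin{equation}\label{eq:GC}
 J:=M^2-LN=B^3B_{uu},\qquad M_u=B\,(L/B)_v .
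\end{equation}
Note that $B_0^3(B_0)_{uu}=a^2v^2$.

\begin{Lemma}\label{lem:ruled}
We have $f_{uu}=0$ and $M=-av$ on $U:=\{|u|<u_0,\ |v|<\max(|u|,v_0)\}$.
\end{Lemma}

\begin{proof}
On $U$ the metric is $d\sigma_0^2$. Put $G=B_0^2$ and $r=\sqrt{u^2+v^2}$. The vector $f_{uu}$ is normal to the surface, so $f_{uu}=\lambda\,f_u\times f_v$ off the origin, with $L=\lambda G$. The function $\lambda$ is bounded, because $f_{uu}(0)=0$. Equations \eqref{eq:GC} become
\[
 \lambda GN=M^2-a^2v^2,\qquad M_u=G\lambda_v+\tfrac12G_v\lambda .
\]
Differentiate the first in $u$ and insert the second. By \eqref{eq:LMN}, the vector field $Y=N\partial_u-2M\partial_v=a(u\partial_u+2v\partial_v)+O(r^2)$ satisfies
\[
 Y\lambda=-\frac{(GN)_u-MG_v}{G}\,\lambda=-(3a+O(r))\,\lambda .
\]
Since $\lambda$ is bounded, it vanishes on each backward orbit of $Y$ contained in $U$.

For small $u_0$, the two sectors $\{|v|<|u|<u_0\}$ are invariant under the backward flow. So $\lambda=0$ and $M^2=a^2v^2$ there, and $M(u,0)=0$ for $|u|\le u_0$. As $M_v=-a+O(r)$, the function $|v|$ is non-decreasing along $Y$ in $U$. Hence all of $U$ is backward invariant, and the lemma follows.
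\end{proof}

\begin{Lemma}\label{lem:smooth}
The map $f$ is $C^\infty$ near the points $(\pm u_2,v_0)$, where $u_2=u_0-d/4$.
\end{Lemma}

\begin{proof}
The reflection $u\mapsto-u$ only changes the sign of $\alpha_{11}$, so it suffices to treat $(u_2,v_0)$. We work in the box $|u-u_0|,|v|<d$. There the metric is smooth, $N$ has a positive lower bound, and
\[
 J=B^3(w-\beta),\qquad w=a^2v^2/B_0^3,\quad\beta(u)=\phi''(u-u_0).
\]
On $v=0$ both $J$ and $J_v$ are $O(\beta)$. Inserting $L=(M^2-J)/N$ into \eqref{eq:GC} gives $|M_u|\le C(|M|+\beta)$ on $v=0$. Since $M(u_0,0)=0$ and $\beta$ is non-decreasing, Gronwall's inequality gives $|M(u,0)|\le C\beta(u)$. Therefore
\begin{equation}\label{eq:slope}
 \beta\le Cv^2,\qquad|M|+\sqrt J\le C|v|\qquad\text{wherever }J\ge0 .
\end{equation}

Let $\nu$ be the unit normal of $f$, and put $e=\nu(u_0,0)$. For small $d$ we have $\nu\cdot e>0$ in the box. The function $z=f\cdot e$ satisfies $\nabla^2z=(\nu\cdot e)II$, and hence the Darboux equation
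\[
 \det(\nabla^2z)=K\delta\,(1-|\nabla z|^2).
\]
The principal symbol of its linearization is a non-zero multiple of $N\xi^2-2M\xi\eta+L\eta^2$, where $(\xi,\eta)$ is now dual to $(u,v)$. Put $\tau=\xi/\eta$ and $\sigma=N\tau-M$. The characteristic set is $\sigma^2=J$. After reparametrization, the null bicharacteristics satisfy
\[
 \dot u=\sigma,\qquad\dot v=-\tau\sigma,\qquad\dot\sigma=\tfrac12(J_u-\tau J_v).
\]
By \eqref{eq:slope}, their slopes satisfy $|dv/du|=|\tau|\le C|v|$. At a point with $\sigma=0$ and $v>0$ we have $w=\beta>0$ and $\beta'=\beta/(u-u_0)^2$. Thus, for small $d$,
\begin{equation}\label{eq:turn}
 2\dot\sigma=B^3(w_u-\tau w_v-\beta')\le B^3\beta\,(C-d^{-2})<0 .
\end{equation}
So in $v>0$ the sign of $\sigma$ changes at most once along an orbit, from positive to negative. No forward orbit stays forever in a compact part of the upper half of the box. Otherwise $u$ would converge, and the limit set would be an invariant subset of $\{\sigma=0\}$, contrary to \eqref{eq:turn}.

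Follow the orbit through $(u_0-d/2,2v_0)$ with $\sigma>0$. While $\sigma>0$, it projects to a graph $v=V(u)$ with $V$ comparable to $v_0$. By Lemma~\ref{lem:ruled}, $V=2v_0$ for $u\le u_0$. For small $v_0$, the bound $\beta\le Cv_0^2$ keeps the graph in $u<u_0+d/2$. So the orbit reaches $\sigma=0$ at some $u=u_1>u_0$. Put
\[
 \Omega=\{u_0-d/2<u<u_1,\ 0<v<V(u)\}\ni(u_2,v_0).
\]

We claim that each orbit starting over $\Omega$ stays over $\Omega$ until it arrives in $\{u<u_0\}$ with $\sigma<0$. The slope bound keeps it away from $v=0$. While $\sigma>0$, it cannot meet the closed graph of $V$, by uniqueness of orbits. It cannot meet the rest of the side $u=u_1$ either, since $w$ increases with $v$ and so $J<0$ there. Hence $\sigma$ becomes negative over $\Omega$, and the orbit then moves to the left. At a first contact with the graph of $V$, its slope would be at most $V'$. But the two slopes are $(-M+\sqrt J)/N$ and $V'=(-M-\sqrt J)/N$, with $J>0$. This proves the claim.

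For $u<u_0$ and $\sigma<0$ we have $\tau=-2av/N\ne0$. Since $z_{uu}=0$ there, $z$ is microlocally smooth at these points. By the claim and Fact~\ref{fact:bony}, $z\in H^s_{\rm loc}(\Omega)$ implies $z\in H^{s+1}_{\rm loc}(\Omega)$ for each $s\ge20$. So $z$ is smooth on $\Omega$. Then $\nu\cdot e=(1-|\nabla z|^2)^{1/2}$ and $II$ are smooth there, and so is $f$ by the Gauss--Weingarten equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Put $\ell(v)=|f(u_2,v)-f(-u_2,v)|$. By Lemma~\ref{lem:ruled}, $\ell(v)=2u_2$ for $0<v\le v_0$. By Lemma~\ref{lem:smooth}, $\ell$ is smooth near $v_0$. So $\ell-2u_2$ vanishes to infinite order at $v_0$. On the other hand, for $v$ slightly larger than $v_0$,
\[
 \ell(v)\le\int_{-u_2}^{u_2}A(u,v)\,du\le2u_2-c\,(v-v_0)^{l+1}
\]
with some $c>0$. This contradiction shows that $(*)$ fails, and Lemma~\ref{lem:baire} gives the theorem.
\end{proof}

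Since $\F$ is a Baire space, Theorems~\ref{thm:an}, \ref{thm:hyp}, \ref{thm:ell} and \ref{thm:deg} prove Theorem~\ref{thm:main}.

\begin{Rmk}
Theorem~\ref{thm:ell} applies to every Taylor series of an elliptic Whitney metric. Theorem~\ref{thm:deg} treats one Taylor series for each pair $(\alpha_{11},\alpha_{02})$. We do not determine whether conditions on higher order terms can ensure that a smooth degenerate Whitney metric is realizable.
\end{Rmk}

\appendix
\section{Defect measures and propagation of regularity}

The measure in the first statement is the trace of the microlocal defect measure.

\begin{Fact}[G\'erard \cite{G}, Tartar \cite{T}]\label{fact:defect}
Let $U\subset\R^2$ be open, and let vector-valued functions $\psi_j$ tend weakly to zero in $H^s_{\rm loc}(U)$. After passing to a subsequence, there is a non-negative Radon measure $\nu$ on $U\times S^1$ with the following property. If $B$ is a classical pseudo-differential operator of order $2s$, with compactly supported kernel and principal symbol $b$, then
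\[
 \limsup|\inner{B\psi_j}{\psi_j}_{L^2}|\le\int|b|\,d\nu .
\]
If $B$ is scalar, then $\inner{B\psi_j}{\psi_j}_{L^2}\to\int b\,d\nu$. In particular, $\psi_j\to0$ in $H^s_{\rm loc}$ on each open set over which $\nu$ vanishes.
\end{Fact}

The second statement is a weak form of Bony's theorems, which allow microlocal regularity of about twice the order $s$.

\begin{Fact}[Bony \cite{B}]\label{fact:bony}
Let $\Omega\subset\R^2$ be open and $s\ge10$. Let $z\in H^s_{\rm loc}(\Omega)$ be a real solution of $\Psi(x,z,\partial z,\partial^2z)=0$, where $\Psi$ is real and smooth. Then $z$ is microlocally $H^{s+1}$ at each non-characteristic point of the linearized equation. If $z$ is microlocally $H^{s+1}$ at one point of a null bicharacteristic of the linearized equation over $\Omega$, then it is so at all of its points.
\end{Fact}

\end{document}
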